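\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Continuity under the matrix $A_2$ condition]{Continuity of solutions under the matrix $A_2$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the Fabes--Kenig--Serapioni theorem extends to equations $\dv(W\nabla u)=0$ in which $W$ is a matrix $A_2$ weight, with no assumption on the ratio of its eigenvalues. In the plane, solutions are H\"older continuous and bounded entire solutions are constant, provided that $[W]_{A_2}$ is close to $1$. Both conclusions fail for general matrix $A_2$ weights in the plane. In dimensions $n\ge3$ they fail however close $[W]_{A_2}$ is to $1$, and for a general matrix $A_2$ weight a solution can be unbounded in every ball.
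\end{abstract}

\maketitle

\section{Introduction}
Weighted Poincar\'e--Sobolev inequalities are the main tool in the regularity theory of degenerate elliptic equations
\begin{equation}\label{eq}
\dv(W\nabla u)=0,
\end{equation}
where $W(x)$ is a positive definite $n\times n$ matrix. The model result is due to Fabes, Kenig and Serapioni \cite{FKS}: if all eigenvalues of $W$ are comparable to one scalar weight $w\in A_2$, then the solutions of \eqref{eq} are H\"older continuous.

This theorem has motivated much work on the self-improvement of Poincar\'e inequalities, in particular by Franchi, P\'erez and Wheeden \cite{FPW} and by P\'erez and Rela \cite{PR}. Lerner, Lorist and Ombrosi \cite{LLO} derived this self-improvement from their operator-free sparse domination principle, for arbitrary weights and Banach function norms.

Weighted theory has also been extended to matrix weights. Treil and Volberg \cite{TV} found the matrix $A_2$ condition, and sparse domination has a matrix counterpart in convex body domination \cite{NPTV,LL}. Isralowitz and Moen \cite{IM} proved Poincar\'e and Sobolev inequalities in which a matrix weight acts on the values of a vector-valued function. Since the coefficient in \eqref{eq} is itself a matrix weight, it is natural to ask whether the theorem of \cite{FKS} holds for every $W$ in matrix $A_2$.

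Let us recall what is known when the eigenvalues of $W$ are not comparable. Trudinger \cite{Tr} proved local boundedness of solutions under integrability assumptions on $W$ and $W^{-1}$, which were weakened by Bella and Sch\"affner \cite{BS}. Chanillo and Wheeden \cite{CW} obtained a Harnack inequality under a balance condition between the extreme eigenvalues. Its constant deteriorates with their ratio, and Cruz-Uribe, Moen and Naibo \cite{CMN} used such an inequality to get continuity almost everywhere. The matrix $A_p$ condition was brought into the subject by Cruz-Uribe, Moen and Rodney \cite{CMR}, whose continuity theorem again holds almost everywhere and under a balance condition. This line of work runs as follows:
$$
\text{\cite{FKS}}\rightarrow\text{\cite{CW}}\rightarrow\text{\cite{CMN}}\rightarrow\text{\cite{CMR}}.
$$
Continuity at every point is known in the plane under exponential integrability assumptions, by Onninen and Zhong \cite{OZ}. Gradient estimates in $L^p$ for large $p$ were proved by Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP} when $\log W$ is small in $BMO$ and the ratio of the eigenvalues is bounded. Irregular solutions of non-uniformly elliptic equations were constructed by Franchi, Serapioni and Serra Cassano \cite{FSS} and by Zhong \cite{Zh}.

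The matrix $A_2$ condition does not restrict the ratio of the eigenvalues, since every constant matrix has characteristic $1$. In this article we show that the answer to the above question depends on both the dimension and the size of the characteristic:

\medskip
\begin{center}
\begin{tabular}{c|c|c}
 & $[W]_{A_2}$ close to $1$ & $[W]_{A_2}<\infty$\\ \hline
$n=2$ & H\"older continuous & may be discontinuous\\
$n\ge3$ & may be discontinuous & may be unbounded in every ball
\end{tabular}
\end{center}
\medskip

\noindent Our main results are the two entries in the first column, contained in Theorems \ref{holder} and \ref{disc}. In the three cases where we do not claim unboundedness, solutions are locally bounded by \cite{Tr,BS}.

\bigskip

Let us indicate the idea. If the ratio of the eigenvalues is large, the natural balls for \eqref{eq} are long and thin. The $A_2$ condition concerns cubes, so along such a ball $W$ may change by an arbitrarily large factor, even if $[W]_{A_2}$ is close to $1$. In $\R^3$ a thin ball can be a two-dimensional slab. We place in this slab a planar equation which has discontinuous solutions.

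In $\R^2$ a thin ball is a tube around a curve. No uniform Poincar\'e inequality is available on this tube, so we do not subtract a constant from $u$. We subtract the mollification of $u$ at the width of the tube, which only requires a Poincar\'e--Sobolev inequality on squares. The proof is then finished with Widman's hole-filling device \cite{Wi}. The use of a distance adapted to the coefficients goes back to Franchi and Lanconelli \cite{FL}. Here we need a different distance at each scale.

We do not determine the largest admissible characteristic in the plane, nor the best H\"older exponent. We also do not strengthen the domination principle of \cite{LLO}, which enters only through the John--Nirenberg inequality.

\bigskip

Section \ref{sec:def} collects the definitions and some elementary facts. In Section \ref{sec:plane} we prove an energy decay principle in the plane, and deduce H\"older continuity and a Liouville theorem. Discontinuous solutions and non-constant bounded entire solutions are constructed in Section \ref{sec:disc}, and unbounded solutions in Section \ref{sec:unb}.

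We write $X\lesssim Y$ if $X\le CY$, where $C$ depends at most on $n$, and $X\eqsim Y$ if $X\lesssim Y\lesssim X$. Inequalities between symmetric matrices are understood in the sense of quadratic forms.

\section{Main definitions}\label{sec:def}
\subsection{Matrix weights}
All cubes have sides parallel to the axes. We denote the side length of $Q$ by $\ell_Q$, and set $Q(x,r)=x+(-r,r)^n$. The mean of $f$ over $Q$ is $f_Q$, and $\ip{f}_{p,Q}=((|f|^p)_Q)^{1/p}$.

A \emph{matrix weight} is a function $W$ on $\R^n$ whose values are a.e. real positive definite $n\times n$ matrices, such that $W$ and $W^{-1}$ are locally integrable. We write $W\in A_2$ if
$$[W]_{A_2}:=\sup_Q\big\|W_Q^{1/2}(W^{-1})_Q^{1/2}\big\|^2<\infty.$$
Thus $[W]_{A_2}=[W^{-1}]_{A_2}$ is the least $K$ such that $(W^{-1})_Q\le K(W_Q)^{-1}$ for all $Q$. The \emph{condition number} of a positive definite matrix is the ratio of its extreme eigenvalues.

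\subsection{Weak solutions}
Set $\E(u,S)=\int_S|W^{1/2}\nabla u|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\int_S|\nabla u|\le \E(u,S)^{1/2}\Big(\int_S\|W^{-1}\|\Big)^{1/2}.
\end{equation}
For a bounded open set $\Omega$, the functions $u\in W^{1,1}(\Omega)$ with
$$\|u\|^2:=\int_\Omega u^2\|W\|+\E(u,\Omega)<\infty$$
form a Hilbert space. Let $H^1(\Omega,W)$ be the closure of the Lipschitz functions in this space.

\begin{definition}
Let $L\ge1$, and let $A$ be a measurable real matrix function such that for a.e. $x$ and all $\xi,\zeta\in\R^n$,
\begin{equation}\label{ell}
A\xi\cdot\xi\ge|W^{1/2}\xi|^2,\qquad |A\xi\cdot\zeta|\le L|W^{1/2}\xi||W^{1/2}\zeta|.
\end{equation}
We call $u$ a \emph{solution} of $\dv(A\nabla u)=0$ in an open set $\Omega$ if $u\in H^1(\Omega',W)$ for all open $\Omega'\Subset\Omega$, and $\int A\nabla u\cdot\nabla\varphi=0$ for all Lipschitz $\varphi$ with compact support in $\Omega$.
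\end{definition}

By approximation, one may take $\varphi=\eta u$ with $\eta$ Lipschitz and compactly supported. The choice $\varphi=\eta^2u$ gives, for $2Q\Subset\Omega$, Caccioppoli's inequality
\begin{equation}\label{cacc}
\E(u,Q)\lesssim L^2\|u\|_{L^\infty(2Q)}^2\,\ell_Q^{-2}\int_{2Q}\|W\|.
\end{equation}
All our examples will be obtained from the Dirichlet principle in the following form.

\begin{prop}\label{dir}
Let $\Omega$ be bounded, open and convex, and let $g$ be Lipschitz on $\overline\Omega$. Let $\{u_k\}$ be a uniformly bounded minimising sequence for $\E(\cdot,\Omega)$ among the Lipschitz functions equal to $g$ on $\partial\Omega$. Then $u_k$ converges in $H^1(\Omega,W)$ to a function $u$ with $\E(u,\Omega)\le\E(g,\Omega)$, and $\int_\Omega W\nabla u\cdot\nabla\varphi=0$ for every Lipschitz $\varphi$ vanishing on $\partial\Omega$.
\end{prop}

\begin{proof}
By the parallelogram law, $\E(u_k-u_j,\Omega)\to0$. By \eqref{L1} and Friedrichs' inequality, $u_k$ converges in $L^1(\Omega)$. Being uniformly bounded, it also converges in $L^2(\Omega,\|W\|)$. The limit satisfies $\E(u+t\varphi,\Omega)\ge\E(u,\Omega)$ for all $t\in\R$, which gives the equation.
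\end{proof}

\subsection{Weights with small characteristic}
We use the John--Nirenberg inequality: there are $c_n,C_n>0$ such that, if $\ip{f-f_Q}_{1,Q}\le c_n$ for all cubes $Q$, then $(e^{|f-f_Q|})_Q\le C_n$ for all $Q$. It follows, for example, from \cite[Propositions 5.4 and 6.3]{LLO}. The next consequence is standard.

\begin{prop}\label{self}
For every $q\ge1$ there is $\e(q,n)\in(0,1]$ with the following property. If $[W]_{A_2}\le1+\e(q,n)$, then on every cube $Q$ there is a function $K_Q$ such that
\begin{equation}\label{K}
K_Q^{-1}W_Q\le W\le K_QW_Q\quad\text{a.e. on }Q,\qquad \ip{K_Q}_{q,Q}\lesssim1.
\end{equation}
Moreover, for all cubes $P\subset Q$ and $\sigma=n/q$,
\begin{equation}\label{PQ}
(\ell_P/\ell_Q)^{\sigma}W_Q\lesssim W_P\lesssim(\ell_Q/\ell_P)^{\sigma}W_Q.
\end{equation}
The implicit constants do not depend on $q$.
\end{prop}

\begin{proof}
Let $[W]_{A_2}\le1+\e$, let $\xi\ne0$ and set $w=W\xi\cdot\xi$. With $\zeta=W_Q\xi$ we have
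$$w_Q^2=(\xi\cdot\zeta)^2\le w\,(W^{-1}\zeta\cdot\zeta).$$
Dividing by $w$ and averaging, we obtain $w_Q(w^{-1})_Q\le1+\e$. For $f=\log w$ this means that
$$\frac1{|Q|^2}\int_Q\int_Q\cosh\big(f(x)-f(x')\big)\,dx\,dx'\le1+\e,$$
and so $\ip{f-f_Q}_{1,Q}\le\sqrt{2\e}$ for all $Q$. If $q\sqrt{2\e}\le c_n$, then the John--Nirenberg inequality for $qf$ and Jensen's inequality give $\ip{w}_{q,Q}\lesssim e^{f_Q}\le w_Q$. The same applies to the weights $W^{-1}\xi\cdot\xi$.

Now take
$$K_Q=\tr\big(W_Q^{-1/2}WW_Q^{-1/2}\big)+\tr\big(W_Q^{1/2}W^{-1}W_Q^{1/2}\big).$$
This is a sum of $2n$ weights of the above form, and its mean over $Q$ is at most $3n$. This proves \eqref{K}. Averaging \eqref{K} over $P$ and using
$$\frac{1}{(K_Q^{-1})_P}\le (K_Q)_P\lesssim(|Q|/|P|)^{1/q},$$
we get \eqref{PQ}.
\end{proof}

\subsection{Intrinsic distances}\label{sub:dist}
In this subsection and in Subsections \ref{sub:one}--\ref{sub:decay} we assume that
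\begin{equation}\label{stand}
n=2\quad\text{and}\quad[W]_{A_2}\le1+\e(q,2)\quad\text{for some }q\ge8.
\end{equation}
In particular, $\sigma\le\frac14$. No constant will depend on $q$.

Fix a smooth $\phi\ge0$ with integral $1$, supported in $Q(0,1)$ and positive on the closure of $Q(0,\frac12)$. Let $\phi_r=r^{-2}\phi(\cdot/r)$ and $W_r=W*\phi_r$. By \eqref{PQ} and the Cauchy--Schwarz inequality, for every unit vector $v$,
\begin{equation}\label{Wr}
W_r(x)\eqsim W_{Q(x,r)},\qquad |(\partial_vW_r)\xi\cdot\zeta|\lesssim r^{-1}|W_r^{1/2}\xi||W_r^{1/2}\zeta|.
\end{equation}

\begin{definition}
Let $\lambda_r(x)$ be the least eigenvalue of $W_r(x)$, and set
$$|\xi|_{r,x}=\lambda_r(x)^{1/2}|W_r(x)^{-1/2}\xi|.$$
The \emph{intrinsic distance} $d_r(x,x')$ is the infimum of $\int|\dot p(s)|_{r,p(s)}\,ds$ over all piecewise $C^1$ curves $p$ from $x$ to $x'$. For a fixed point $x_0$, the \emph{intrinsic balls} are
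$$D_r(t)=\{x\in\R^2:d_r(x_0,x)<tr\}.$$
\end{definition}

Since $|\xi|_{r,x}\le|\xi|$, we have $d_r(x,x')\le|x-x'|$, and so $Q(x_0,r)\subset D_r(5)$. At a point $x$ where the Lipschitz function $d=d_r(x_0,\cdot)$ is differentiable, $|\nabla d\cdot\xi|\le|\xi|_{r,x}$ for all $\xi$. Hence
\begin{equation}\label{grad}
|W_r^{1/2}\nabla d|\le\lambda_r^{1/2}\quad\text{a.e.}
\end{equation}

\begin{prop}\label{nest}
There are absolute constants $C_1\ge1$ and $c_1\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] $D_{\theta r}(5)\subset D_r(C_1\theta^{3/4})$ for $0<\theta\le1$;
\item[(ii)] if $\Lambda$ is the condition number of $W_{Q(x_0,R)}$ and $(r/R)^{3/4}\le c_1\Lambda^{-1/2}$, then $D_r(5)\subset Q(x_0,R)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{PQ} and \eqref{Wr}, $\theta^{1/4}W_r\lesssim W_{\theta r}\lesssim\theta^{-1/4}W_r$. Therefore
\begin{equation}\label{scales}
|\xi|_{\theta r,x}\gtrsim\theta^{1/4}|\xi|_{r,x},
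\end{equation}
which gives (i). For $x\in Q(x_0,R)$ we have $W_R(x)\eqsim W_{Q(x_0,2R)}\eqsim W_{Q(x_0,R)}$, and so $|\xi|_{R,x}\gtrsim\Lambda^{-1/2}|\xi|$. By \eqref{scales}, every $x\notin Q(x_0,R)$ satisfies $d_r(x_0,x)\gtrsim(r/R)^{1/4}\Lambda^{-1/2}R$. This gives (ii).
\end{proof}

\section{Main results in the plane}\label{sec:plane}
\subsection{An estimate on one square}\label{sub:one}
We begin with a Poincar\'e--Sobolev type estimate, in which $u$ need not be a solution. Its constant does not depend on the condition number of $W$, and the exponent on the right-hand side is less than $2$.

\begin{prop}\label{one}
Let $Q$ be a square with $\ell_Q=r$ and let $u\in H^1(3Q,W)$. Set $F=|W^{1/2}\nabla u|$ and $u_r=u*\phi_r$. If $\eta$ is Lipschitz and $|W_r^{1/2}\nabla\eta|\le\lambda_r^{1/2}/r$ a.e., then
$$\|W^{1/2}\nabla u_r\|_{L^2(Q)}+\|(u-u_r)W^{1/2}\nabla\eta\|_{L^2(Q)}\lesssim r\ip{F}_{3/2,3Q}.$$
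\end{prop}

\begin{proof}
Let $M=W_{3Q}$, let $\lambda$ be its least eigenvalue, and let $K=K_{3Q}$. The function $G=|M^{1/2}\nabla u|$ satisfies $G\le K^{1/2}F$. Since $\frac34=\frac1{12}+\frac23$, H\"older's inequality and \eqref{K} yield
$$\ip{G}_{4/3,3Q}\lesssim\ip{F}_{3/2,3Q}.$$
On $Q$ we have
$$|W^{1/2}\nabla u_r|\le K^{1/2}\,(G*\phi_r)\lesssim K^{1/2}\ip{G}_{1,3Q},$$
which gives the bound for the first term.

By the unweighted Poincar\'e--Sobolev inequality,
$$\ip{u-u_r}_{4,Q}\lesssim\ip{u-u_{3Q}}_{4,3Q}\lesssim r\ip{\nabla u}_{4/3,3Q}\le r\lambda^{-1/2}\ip{G}_{4/3,3Q}.$$
Also $W_r\eqsim M$ on $Q$, so that $|W^{1/2}\nabla\eta|\lesssim K^{1/2}\lambda^{1/2}/r$ there. The factors $\lambda^{\pm1/2}$ cancel, and H\"older's inequality with $\ip{K^{1/2}}_{4,Q}\lesssim1$ bounds the second term.
\end{proof}

\subsection{Intrinsic balls are thin}
The ball $D_r(\delta)$ can be much longer than $r$. We show that it nevertheless occupies only a small part of each square of side $r$.

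\begin{prop}\label{thin}
There is an absolute constant $\delta_0\in(0,1)$ such that for $0<\delta\le\delta_0$ and every square $Q$ with $\ell_Q=r$,
$$|D_r(\delta)\cap3Q|\lesssim\delta|Q|.$$
\end{prop}

\begin{proof}
We only use the derivative bound in \eqref{Wr}, which is invariant under rigid motions. Write $M=W_r$, and choose orthonormal coordinates in which $x_0=0$ and $M(0)$ is diagonal with $M_{11}(0)\ge M_{22}(0)$. Define
$$\kappa=\frac{M_{12}}{M_{11}},\qquad\omega=\frac{\sqrt{\det M}}{M_{11}}.$$
Then $\kappa(0)=0$ and $\omega(0)\le1$. A direct computation gives $\tr M=M_{11}(1+\kappa^2+\omega^2)$ and
$$M^{-1}\xi\cdot\xi=\frac{M_{11}}{\det M}\big(\omega^2\xi_1^2+(\xi_2-\kappa\xi_1)^2\big).$$
Since $\lambda_r\ge\det M/\tr M$, it follows that
\begin{equation}\label{lower}
|\xi|_{r,x}^2\ge\frac{\omega^2\xi_1^2+(\xi_2-\kappa\xi_1)^2}{1+\kappa^2+\omega^2}.
\end{equation}
Next,
$$\partial_v\kappa=\frac{(\partial_vM)e_1\cdot(e_2-\kappa e_1)}{M_{11}},\qquad |M^{1/2}(e_2-\kappa e_1)|^2=M_{11}\omega^2.$$
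Also $|\nabla\log M_{11}|+|\nabla\log\det M|\lesssim1/r$ by \eqref{Wr}. Hence
\begin{equation}\label{ko}
|\nabla\kappa|+|\nabla\omega|\lesssim\omega/r.
\end{equation}

The function $\tilde\kappa=\max(-1,\min(\kappa,1))$ is bounded and locally Lipschitz. Let $g\colon\R\to\R$ solve $g'(t)=\tilde\kappa(t,g(t))$ with $g(0)=0$. Take a curve $p=(p_1,p_2)$ which starts at $0$ and has intrinsic length less than $\delta r$, and set $h=p_2-g(p_1)$. Suppose that on an initial arc of $p$,
\begin{equation}\label{boot}
|\kappa(p)|\le1,\qquad\omega(p)\le2,\qquad|h|\le r.
\end{equation}
On this arc, \eqref{lower} implies
$$\omega(p)|\dot p|+|\dot p_2-\kappa(p)\dot p_1|\lesssim|\dot p|_{r,p}.$$
By \eqref{ko}, $\omega\lesssim\omega(p)$ on the segment from $p$ to $(p_1,g(p_1))$, and therefore
$$|\tilde\kappa(p_1,g(p_1))-\kappa(p)|\lesssim\omega(p).$$
Combining these estimates with \eqref{ko}, we obtain
$$\Big|\frac{d}{ds}\kappa(p)\Big|+\Big|\frac{d}{ds}\omega(p)\Big|+\frac{|\dot h|}r\lesssim\frac{|\dot p|_{r,p}}r.$$
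Thus $\kappa(p)$, $\omega(p)$ and $h/r$ change by at most $C\delta$ along the arc. If $\delta_0$ is small, the inequalities in \eqref{boot} remain strict, and by continuity they hold on the whole curve. We conclude that
$$D_r(\delta)\subset\{x:|x_2-g(x_1)|\le C\delta r\}.$$
An application of Fubini's theorem finishes the proof.
\end{proof}

\subsection{An energy decay principle}\label{sub:decay}
We now combine the two propositions.

\begin{theorem}\label{decay}
For every $L\ge1$ there are $\beta\in(0,1)$ and $C_L>0$, depending only on $L$, such that the following holds. Let $W$ satisfy \eqref{stand}, let $A$ satisfy \eqref{ell}, and let $u$ be a solution of $\dv(A\nabla u)=0$ in $\Omega$. If $D_r(5)\Subset\Omega$, then
$$\E(u,Q(x_0,s))\le C_L\,(s/r)^{\beta}\,\E(u,D_r(5)),\qquad0<s\le r.$$
\end{theorem}

\begin{proof}
Set $D=D_r(5)$ and $D'=D_r(\delta)$, with $\delta\le\delta_0$ to be chosen. Let $F$ and $u_r$ be as in Proposition \ref{one}, and let
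$$\eta=\min\big(1,(2-d_r(x_0,\cdot)/r)^+\big).$$
Then $\eta=1$ on $D'$, and $|W_r^{1/2}\nabla\eta|\le\lambda_r^{1/2}/r$ by \eqref{grad}. Let $\mathcal F$ consist of those squares in a grid of side $r$ which meet the support of $\eta$. Since $d_r$ is at most the Euclidean distance, $3Q\subset D$ for all $Q\in\mathcal F$.

Test the equation with $\eta(u-u_r)$. By \eqref{ell} and Proposition \ref{one},
\begin{align*}
\E(u,D')&\le\int\eta\,A\nabla u\cdot\nabla u=\int A\nabla u\cdot\big(\eta\nabla u_r-(u-u_r)\nabla\eta\big)\\
&\lesssim L\sum_{Q\in\mathcal F}\|F\|_{L^2(Q)}\,r\ip{F}_{3/2,3Q}.
\end{align*}
Split $F=F\chi_{D'}+F\chi_{D\setminus D'}$ on $3Q$. By H\"older's inequality and Proposition \ref{thin},
$$r\ip{F}_{3/2,3Q}\lesssim\delta^{1/6}\|F\|_{L^2(3Q)}+\|F\|_{L^2(3Q\setminus D')}.$$
The squares $3Q$ have bounded overlap. Therefore, with an absolute constant $C\ge1$,
$$\E(u,D')\le CL\Big(\delta^{1/6}\E(u,D)+\E(u,D)^{1/2}\E(u,D\setminus D')^{1/2}\Big).$$

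Fix $\delta$ so that $CL\delta^{1/6}\le\frac14$. If $\E(u,D\setminus D')=t\,\E(u,D)$ and $\E(u,D)>0$, then $1-t\le\frac14+CL\sqrt t$, and hence $t\ge(2CL)^{-2}$. Next, fix $\theta\in(0,1)$ so that $C_1\theta^{3/4}\le\delta$. By Proposition \ref{nest}(i), $D_{\theta r}(5)\subset D'$, and thus
$$\E(u,D_{\theta r}(5))\le\theta^{\beta}\,\E(u,D_r(5))$$
for some $\beta\in(0,1)$ depending only on $L$. It remains to iterate this estimate and to note that $Q(x_0,s)\subset D_{\theta^kr}(5)$ for $s\le\theta^kr$.
\end{proof}

\subsection{H\"older continuity and the Liouville property}
The exponent $\beta$ in Theorem \ref{decay} does not depend on $q$, whereas $\sigma=2/q$ can be made as small as we wish. This leads to our first main result.

\begin{theorem}\label{holder}
For every $L\ge1$ there are $\e,\alpha>0$ with the following property. Let $W$ be a matrix weight on $\R^2$ with $[W]_{A_2}\le1+\e$, and let $A$ satisfy \eqref{ell}. Then:
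\begin{enumerate}
\item[(i)] every solution of $\dv(A\nabla u)=0$ in an open set $\Omega$ agrees a.e. with a function in $C^{\alpha}_{\rm loc}(\Omega)$;
\item[(ii)] every bounded solution in $\R^2$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\beta$ from Theorem \ref{decay}, and set $q=8/\beta$ and $\e=\e(q,2)$. Then $\sigma=\beta/4$.

To prove (i), fix a square $Q_0$ with $3Q_0\Subset\Omega$. By \eqref{PQ} and Proposition \ref{nest}(ii), there is $r\in(0,\ell_{Q_0}/2)$ such that $D_r(5)\subset2Q_0$ for every centre $x_0\in Q_0$. By Theorem \ref{decay}, $\E(u,Q(x_0,s))\le Cs^\beta$ for $s\le r$, where $C$ is independent of $x_0$ and $s$. By \eqref{K}, $\|W^{-1}\|\in L^q(2Q_0)$, and so
$$\int_{Q(x_0,s)}\|W^{-1}\|\le Cs^{2-\sigma}.$$
Now \eqref{L1} gives
$$\int_{Q(x_0,s)}|\nabla u|\le Cs^{1+(\beta-\sigma)/2}\qquad(x_0\in Q_0,\ s\le r).$$
By Morrey's lemma \cite[Theorem 7.19]{GT}, (i) holds with $\alpha=3\beta/8$.

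To prove (ii), take $x_0=0$ and allow the constants to depend on $L$, $W_{Q(0,1)}$ and $\|u\|_{L^\infty}$. For $R\ge1$, \eqref{PQ} shows that $\|W_{Q(0,R)}\|\le CR^\sigma$ and that the condition number of $W_{Q(0,R)}$ is at most $CR^{2\sigma}\le CR^{1/2}$. The first bound and \eqref{cacc} give $\E(u,Q(0,R))\le CR^\sigma$. The second bound and Proposition \ref{nest}(ii) give $D_r(5)\subset Q(0,r^2)$ for large $r$. Hence, for each fixed $s$,
$$\E(u,Q(0,s))\le C(s/r)^\beta r^{2\sigma}\to0\qquad(r\to\infty),$$
and $u$ is constant.
\end{proof}

\begin{remark}
The H\"older norm in (i) depends on the condition number of $W_{Q_0}$. This is unavoidable, as the constant matrices $\diag(1,k^{-2})$ and the solutions $e^{x_1}\cos(kx_2)$ show.
\end{remark}

\section{Discontinuous solutions}\label{sec:disc}
In this section we show that both assumptions on $W$ in Theorem \ref{holder} are needed, already for $A=W$. Our second main result reads as follows.

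\begin{theorem}\label{disc}
Let $n\ge3$ and $\e>0$. Each of the following occurs for some matrix weight $W$ on $\R^n$ with $[W]_{A_2}\le1+\e$:
\begin{enumerate}
\item[(i)] equation \eqref{eq} has a bounded solution near the origin such that $u\ge\frac18$ a.e. on a truncated open cone with vertex $0$, and $u\le-\frac18$ a.e. on another such cone;
\item[(ii)] equation \eqref{eq} has a non-constant bounded solution in $\R^n$.
\end{enumerate}
For $n=2$, each of {\rm(i)} and {\rm(ii)} occurs for some diagonal $W\in A_2$.
\end{theorem}

It suffices to consider $n\in\{2,3\}$. Indeed, replacing $W(x_1,x_2,x_3)$ by $\diag(W,I_{n-3})$ does not change the characteristic, and a solution remains a solution when regarded as a function of $n$ variables.

Write $x=(z,y)\in\R^{n-1}\times\R$, and fix $0<\gamma\le\frac16$ and $\tau\in\{1,-1\}$. Set
$$\rho=|z|,\qquad e=z/\rho,\qquad m=\max(\rho,|y|),\qquad b=(|y|/m)^\gamma.$$
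Our weight is
\begin{equation}\label{W}
W=m^{3-n+2\gamma}\begin{pmatrix}B&0\\0&m^{\tau\gamma}\end{pmatrix},\qquad B=bI+(1-b)\,e\otimes e.
\end{equation}
We will use $\tau=1$ for (i) and $\tau=-1$ for (ii). For $n=3$, the block $B$ has different radial and angular eigenvalues, as in the classical example of Meyers \cite{Me}. Their ratio degenerates only on the plane $y=0$. The last entry of $W$ weakens the coupling between this plane and the rest of the space.

If $n=2$, then $B=1$, and the entries of $W$ are comparable to powers of $|x|$ with exponents in $(1,2)$. Hence $W\in A_2$. For $n=3$ we have the following.

\begin{prop}\label{char}
For $n=3$, the weight \eqref{W} satisfies $[W]_{A_2}\le(1+2\gamma)^2\,8^{12\gamma}$.
\end{prop}

\begin{proof}
Fix a cube $Q$. Choose $x_0=(z_0,y_0)\in\overline Q$ with $z_0\ne0$ and $|y_0|$ maximal, so that $|y_0|\ge\ell_Q/2$. The subscript $0$ will indicate values at $x_0$. For $x\in Q$, set $N=4|y_0|/|y|\ge4$. We have
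$$|z-z_0|\le3|y_0|,\qquad|m-m_0|\le3|y_0|.$$
Therefore $m/m_0\le4$ and $m_0/m\le N$, and it follows that $N^{-\gamma}\le b/b_0\le N^\gamma$.

Let $B'=b_0I+(1-b_0)\,e\otimes e$. Then $N^{-\gamma}B'\le B\le N^\gamma B'$. If $\vartheta$ is the angle between $e$ and $e_0$, and $t=|y_0|/m_0$, then
$$\|B'-B_0\|=(1-b_0)|\sin\vartheta|,\qquad|\sin\vartheta|\le\min\Big(1,\frac{|z-z_0|}{|z_0|}\Big)\le3t.$$
Since $b_0=t^\gamma$, we get
$$b_0^{-1}\|B'-B_0\|\le3t(t^{-\gamma}-1)\le3\gamma\,t^{1-\gamma}\log(1/t)\le2\gamma.$$
Both $B'$ and $B_0$ are at least $b_0I$, so each of them is at most $1+2\gamma$ times the other. Altogether,
\begin{equation}\label{KW}
K^{-1}W(x_0)\le W(x)\le KW(x_0),\qquad K=(1+2\gamma)N^{3\gamma}.
\end{equation}
Hence $W_Q\le\ip{K}_{1,Q}W(x_0)$ and $(W^{-1})_Q\le\ip{K}_{1,Q}W(x_0)^{-1}$, which implies $(W^{-1})_Q\le\ip{K}_{1,Q}^2(W_Q)^{-1}$. Integration in $y$ gives $(N^{1/2})_Q\le8$. By Jensen's inequality, $\ip{K}_{1,Q}\le(1+2\gamma)8^{6\gamma}$, as required.
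\end{proof}

We will bound solutions from below by functions of the form $h=\frac{z_1}{\rho}U(\rho,y)$. In the cone $|y|<\rho$ we have $m=\rho$, and in cylindrical coordinates
\begin{equation}\label{sep}
\dv(W\nabla h)=z_1\rho^{2\gamma-n}\big(\LL U-(n-2)bU\big),
\end{equation}
where
$$\LL=(\rho\partial_\rho)^2+2\gamma\,\rho\partial_\rho+\rho^{2+\tau\gamma}\partial_y^2.$$
Note that $b$ multiplies only the angular derivative and does not depend on the angle, so it is never differentiated in \eqref{sep}.

\begin{prop}\label{comp}
For every $\rho_0>0$ there is a solution $u$ of \eqref{eq} in $\Omega=\{m<\rho_0\}$ which is odd in $z_1$, satisfies $|u|\le1$, and has the following property. Let $0<\rho_1<\rho_0$, and let $U$ be smooth on $\{|y|\le\rho,\ \rho_1\le\rho\le\rho_0\}$. Assume that $U\le1$ and $\LL U\ge b$ on this set, and that $U\le0$ where $|y|=\rho$ or $\rho=\rho_1$. Then $u\ge\frac{z_1}\rho U$ a.e. in
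$$\mathcal C=\{z_1>0,\ |y|<\rho,\ \rho_1<\rho<\rho_0\}.$$
\end{prop}

\begin{proof}
Take a minimising sequence $\{u_k\}$ with boundary values $z_1/\rho_0$. The energy is invariant under the reflection $z_1\mapsto-z_1$. Hence it does not increase if we replace $u_k$ first by its odd part and then by $\sgn(z_1)\min(|u_k|,1)$. So we may assume that $u_k$ is odd in $z_1$ and that $0\le u_k\le1$ for $z_1>0$. Let $u$ be the limit given by Proposition \ref{dir}.

Set $h=\frac{z_1}\rho U$. By the assumptions on $U$, we have $h\le u_k$ on $\partial\mathcal C$. Therefore $\varphi_k=(h-u_k)^+\chi_{\mathcal C}$ is Lipschitz and vanishes on $\partial\Omega$. By \eqref{sep}, $\dv(W\nabla h)\ge0$ in $\mathcal C$, and so $\int W\nabla h\cdot\nabla\varphi_k\le0$. Since $\int W\nabla u\cdot\nabla\varphi_k=0$, we obtain
$$\E(\varphi_k,\Omega)=\int_{\mathcal C}W\nabla(h-u_k)\cdot\nabla\varphi_k\le\int_\Omega W\nabla(u-u_k)\cdot\nabla\varphi_k.$$
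Thus $\E(\varphi_k,\Omega)\le\E(u-u_k,\Omega)\to0$. By \eqref{L1} and Friedrichs' inequality, $\varphi_k\to0$ in $L^1$, which means that $h\le u$ a.e. in $\mathcal C$.
\end{proof}

The main step is the construction of a suitable $U$.

\begin{prop}\label{barrier}
Let $\nu=\gamma^2/2$, and define
$$\Psi=\Big(\frac{y^2}{\rho^2}+\rho^{\tau\gamma}\Big)^{\gamma/2},\qquad V=5\tau\gamma^{-4}\rho^{\tau\nu}-\gamma^{-2}\Psi.$$
Then $\LL V\ge b$ for $|y|\le\rho$, $\rho>0$.
\end{prop}

\begin{proof}
Write $P=y^2/\rho^2$, $S=\rho^{\tau\gamma}$, $T=P+S$, $s=S/T$ and $k=\gamma/2$, so that $\Psi=T^k$. We have
$$\LL T=(4-4\gamma)P+(2+\gamma^2+2\tau\gamma^2)S\le(4-4\gamma)T$$
and
$$\Big(\frac{\rho\partial_\rho T}T\Big)^2=\big(2-(2+\tau\gamma)s\big)^2\ge4-9s.$$
By the chain rule, discarding the non-positive term with $(\partial_yT)^2$,
$$\LL\Psi\le k\Psi\big(4-4\gamma-(1-k)(4-9s)\big)\le-\gamma^2\Psi+\tfrac92\gamma\,s\Psi.$$
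Here $s\Psi=s^{1-k}S^k\le\rho^{\tau\nu}$. On the other hand,
$$\LL(\tau\rho^{\tau\nu})=\nu(2\gamma+\tau\nu)\rho^{\tau\nu}\ge\tfrac9{10}\gamma^3\rho^{\tau\nu}.$$
It follows that $\LL V\ge\Psi\ge P^{\gamma/2}=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
For $n=3$, use Proposition \ref{char} to choose $\gamma$ so that $[W]_{A_2}\le1+\e$. For $n=2$, take $\gamma=\frac16$.

To prove (i), let $\tau=1$ and define $\rho_0$ by $5\gamma^{-4}\rho_0^\nu=\frac12$. Let $u$ be the solution from Proposition \ref{comp}. For $0<\rho_1<\rho_0$, set
$$U=\tfrac12+V-(\rho_1/\rho)^{2\gamma}.$$
Since $\LL\rho^{-2\gamma}=0$, Proposition \ref{barrier} gives $\LL U\ge b$. For $\rho\le\rho_0$ we have $U\le1-\gamma^{-2}\Psi-(\rho_1/\rho)^{2\gamma}$, and $\Psi\ge1$ if $|y|=\rho$. So $U$ satisfies all assumptions of Proposition \ref{comp}. Letting $\rho_1\to0$, we obtain
$$u\ge\frac{z_1}\rho\Big(\frac12-\gamma^{-2}\Psi\Big)\quad\text{a.e. in }\{z_1>0,\ |y|<\rho<\rho_0\}.$$
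For small $\delta>0$, it follows that $u\ge\frac18$ a.e. in $\{z_1>\rho/2,\ |y|<\delta\rho,\ \rho<\delta\}$. As $u$ is odd in $z_1$, this proves (i).

To prove (ii), let $\tau=-1$ and $U=1+V$. Then $U\le1$, and $U\le0$ if $|y|=\rho$ or $\rho=1$. Let $u_j$ be the solution from Proposition \ref{comp} with $\rho_0=j\ge2$. By \eqref{cacc}, the sequence $\{u_j\}$ is eventually bounded in $H^1(Q,W)$ for every cube $Q$. A subsequence converges weakly in each of these spaces to a solution $u$ in $\R^n$. This solution is odd in $z_1$, satisfies $|u|\le1$, and
$$u\ge\frac{z_1}\rho\,U\quad\text{a.e. in }\{z_1>0,\ |y|<\rho,\ \rho>1\}.$$
Since $U(\rho,0)\to1$ as $\rho\to\infty$, the function $u$ is positive on a set of positive measure. Hence it is not constant.
\end{proof}

\begin{remark}
For $n=3$, \eqref{KW} and the operator monotonicity of the logarithm give $\|\log W\|_{BMO}\lesssim\gamma$. The solution in (i) has $\nabla u\notin L^3_{\rm loc}$, because its mean oscillation over $Q(0,r)$ does not tend to $0$. Since $\|W^{-1}\|\le|y|^{-3\gamma}$ near the origin, H\"older's inequality shows that, given $p>3$, we have $W^{1/2}\nabla u\notin L^p_{\rm loc}$ for all small $\gamma$. Thus the bound on the condition number in \cite{BDGP} cannot be dropped.
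\end{remark}

\section{Unbounded solutions}\label{sec:unb}
It remains to justify the last entry of the table. As in \cite{FSS}, the coefficients will degenerate along lines. Here the lines form a dense set, and the result shows that the almost everywhere continuity in \cite{CMR} requires more than the matrix $A_2$ condition.

\begin{theorem}\label{unb}
For $n\ge3$ there are a diagonal $W\in A_2$ and a solution of \eqref{eq} in $\Omega=(0,1)^n$ which is not essentially bounded on any ball contained in $\Omega$.
\end{theorem}

\begin{proof}
Write $x=(t,x')\in\R\times\R^{n-1}$, and let $\{a_j\}_{j\ge1}$ be dense in $(0,1)^{n-1}$. Define
$$w(x')=1+\sum_{j\ge1}2^{-j}|x'-a_j|^{-3/2},\qquad W=\diag(w,w^{-1},\dots,w^{-1}).$$
Since $\frac32<n-1$, the weights $|x'-a_j|^{-3/2}$ belong to $A_1(\R^{n-1})$ with the same constant. Hence $w\in A_1$, and $[W]_{A_2}=[w]_{A_2}<\infty$. Note that $\|W\|=w$.

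Let $B_j$ be the ball in $\R^{n-1}$ with centre $a_j$ and radius $r_j$, and let $g_j(x')=\min(1,(2-|x'-a_j|/r_j)^+)$. We have
$$\E(g_j,\Omega)\lesssim2^jr_j^{-1/2}|B_j|,\qquad w(B_j)\ge2^{-j}r_j^{-3/2}|B_j|.$$
So we may choose $r_j\le2^{-j}$ such that $B_j\subset(0,1)^{n-1}$,
$$\E(g_j,\Omega)<\tfrac14w(B_j)\quad\text{and}\quad\|g_j\|_{H^1(\Omega,W)}\le4^{-j}.$$

Apply Proposition \ref{dir} to a minimising sequence with boundary values $g_j$, truncated to $[0,1]$. We get a solution $u_j\ge0$ with $\E(u_j,\Omega)\le\E(g_j,\Omega)$. Integrate from the face $t=0$ for the Lipschitz approximants and pass to the limit. This gives, a.e. in $\Omega$,
$$|u_j(t,x')-g_j(x')|^2\le h_j(x'):=\int_0^1|\partial_tu_j(s,x')|^2\,ds.$$
Moreover,
$$\int_{(0,1)^{n-1}}h_jw\le\E(u_j,\Omega)\le\E(g_j,\Omega).$$
This has two consequences. First, $\|u_j\|_{H^1(\Omega,W)}\lesssim4^{-j}$. Second, $h_j<\frac14$ on a set $E_j\subset B_j$ of positive measure, and so $u_j\ge\frac12$ a.e. on $(0,1)\times E_j$.

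The series $u=\sum_j2^ju_j$ therefore converges in $H^1(\Omega,W)$ to a solution, and $u\ge2^{j-1}$ a.e. on $(0,1)\times E_j$. Every ball in $\Omega$ meets $(0,1)\times E_j$ in a set of positive measure for infinitely many $j$, and the theorem follows.
\end{proof}

\end{document}
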